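\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathfrak{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{A Short Proof of the Fractional White-Noise Limit and Paraxial Approximation for Waves in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

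\begin{document}
\maketitle

\begin{abstract}
Gomez and Pinaud showed that a high frequency beam crossing a random slab with long-range correlations is asymptotically described by a Schr\"odinger equation driven by a fractional white noise. Their proof expands the wave in a multiple scattering series and computes all its moments. We give a short proof that uses no moment of the wave. Because the correlations are long-range, the Fourier transform of the medium along the axis of propagation converges in law in $L^\nu$ for a finite $\nu$. With such a potential, the Helmholtz equation can be treated in the Wiener algebra, one realization at a time, by the inequalities of H\"older and Young. Backscattering is removed by a factorization, and evanescent modes by an exponential weight. The continuous mapping theorem then gives the convergence directly in the strong topology.
\end{abstract}

\section{Introduction}\label{intro}

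Beams in the atmosphere, the ocean or the earth's crust travel over many wavelengths in media whose fine structure is known only statistically. Two approximations make such problems tractable. The paraxial approximation discards the backscattered wave and turns the Helmholtz equation into a Schr\"odinger equation along the axis of the beam. The white-noise approximation replaces the fluctuations of the medium by their scaling limit along that axis.

For media with short-range correlations, the two limits were taken together by Bailly, Clouet and Fouque \cite{BCF} in the layered case, and by Garnier and S\o lna \cite{GS} in the presence of transverse fluctuations. Both works use martingale methods, which are not available under long-range dependence. In that setting, one-dimensional propagation was analyzed by Marty and S\o lna \cite{MS}. The joint limit in three dimensions is the main theorem of Gomez and Pinaud \cite[Theorem 2.1]{GP}, and we know of no other proof of it. The later works \cite{BN,BGS} analyze the paraxial equation, and \cite{G} deals with layered media.

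Our purpose is to give a short proof of this theorem. The model is the wave equation
\begin{equation}\label{wave}
\Delta P-\frac1{c_0^2}\Big(1+\e^{2-\hh/2}\,V\Big(\frac z\e,\frac x\e\Big)\one_{[0,L]}(z)\Big)\partial_t^2P
=f_0\Big(\frac t{\e^2},\frac x\e\Big)\delta'(z-L_S),\qquad (z,x)\in\R\times\R^2 .
\end{equation}
The source lies in the plane $z=L_S<0$, and the correlations of the random field $V$ decay like $|z|^{-\hh}$ with $\hh\in(0,1)$. The theorem says that, as $\e\to0$, the component at frequency $\omega/\e^2$ of the pulse leaving the slab is given by the \emph{fractional It\^o-Schr\"odinger equation}
\begin{equation}\label{IS}
d\Psi_\omega=\frac i{2k}\Delta_x\Psi_\omega\,dz+\frac{ik}2\Psi_\omega\,dW_H,\qquad
\Psi_\omega(0)=\frac12e^{-iL_S\Delta_x/(2k)}\check f_0(\omega,\cdot).
\end{equation}
Here $k:=\omega/c_0$, and $W_H$ is a fractional field with Hurst index $H:=1-\hh/2\in(1/2,1)$.

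The proof in \cite{GP} bounds the moments of all orders of the medium by Hermite expansions. These bounds are applied to Born series for the evanescent modes, the backscattered wave and the forward wave. The limit is constructed by fractional calculus and identified through its moments. Weak convergence is then upgraded to strong convergence by energy estimates.

We replace all this by a continuity argument. The spectral density of the limiting noise is proportional to $|\xi|^{\hh-1}$, which decays at infinity. The Fourier transform of the noise restricted to the slab therefore lies in $L^\nu$ for some $\nu<\infty$. Multiplication by a function with integrable Fourier transform preserves this property. Moreover, the symbol of a one-way Green's function is bounded by a translate of $C(1+|\xi|)^{-1}$, which lies in the dual space $L^{\nu'}$. Thus one scattering event is a bounded operator on the Wiener algebra. The bound is insensitive to oscillating phases, so it is uniform in $\e$ and loses no derivative in $x$. The argument fails for the classical white noise, which corresponds to $\nu=\infty$.

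Several ingredients come from earlier work. Deducing the limit of the wave from that of the medium by pathwise continuity is the strategy of \cite{MS} in dimension one, where rough paths are used. Fourier-Lebesgue norms are used for dispersive equations in \cite{Gr} and for Brownian paths in \cite{BO}; see \cite{CLO} for another pathwise Fourier approach to multiplicative noise. The splitting into one-way operators goes back to Bremmer \cite{Br}. The reduction of the medium to its Gaussian part is Taqqu's principle \cite{T}. We prove the version we need by the rotation argument of Maurey and Pisier \cite{P}; Gaussian functional inequalities also replace diagram formulas in \cite{NN}. From \cite{GP} we keep the idea that evanescent modes are reached only after many scattering events, so that a crude bound coming from absorption is enough to discard them. What appears to be new is the use of the Wiener algebra in this problem, and the resulting treatment of backscattering.

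Section \ref{main} contains the assumptions and the statements. Section \ref{outline} reduces the proof to four propositions. After two basic estimates in Section \ref{est}, these are proved in Sections \ref{secnoise}--\ref{seclimit}, and they are assembled in Section \ref{secend}.

\section{Preliminaries and main results}\label{main}

As in \cite{GP}, we write $\check f(\omega)=(2\pi)^{-1}\int f(t)e^{i\omega t}dt$. A hat indicates that the transform $(2\pi)^{-2}\int e^{i\kappa\cdot x}\cdots dx$ has been taken as well.

\subsection{Assumptions}

\paragraph{The source term.} The function $\hat f_0(\omega,\kappa)$ is bounded and compactly supported. It vanishes unless $\omega$ belongs to $I:=\{\omega_c\le|\omega|\le\omega_M\}$, where $\omega_c>0$.

\paragraph{The random field.} Let $\calS=-\calS$ be a domain contained in a ball $B(0,r_\calS)$ of $\R^2$. We take
\[
V(z,x)=\int_\calS m(dq)\,e^{-iq\cdot x}\,\Theta\big(\BB(z,q)\big).
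\]
Here $\BB$ is a measurable, real, centered Gaussian field, continuous in $z$ and even in $q$, with
\[
\E[\BB(z,q)\BB(z',q')]=r_\hh(z-z')\hat R(q,q').
\]
The functions $r_\hh$ and $\hat R$ are continuous, $r_\hh(0)=\hat R(q,q)=1$, and $r_\hh(z)\sim c_\hh|z|^{-\hh}$ as $|z|\to\infty$. The random complex measure $m$ is independent of $\BB$. It satisfies $\overline{m(dq)}=m(-dq)$ and $|m|(\calS)\le C_m$. The real function $\Theta$ is odd, bounded and $\CC^1$, with bounded derivative. For a standard normal variable $N$, we set
\[
\Theta_1:=\E[N\Theta(N)]=\E[\Theta'(N)],\qquad \sigma_H^2:=\frac{c_\hh\Theta_1^2}{H(2H-1)}.
\]
The other hypotheses of \cite{GP} (evenness of $\hat f_0$, stationarity of $m$, bounds on the higher derivatives of $\Theta$) will not be needed.

\subsection{Stochastic integral and fractional It\^o-Schr\"odinger equation}

\paragraph{Fractional field.} Let $B_H$ be a measurable centered Gaussian field, continuous in $z$ and independent of $m$, with covariance $\frac12(z^{2H}+z'^{2H}-|z-z'|^{2H})\hat R(q,q')$. The noise in \eqref{IS} is
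\[
W_H(z,x):=\sigma_H\int_\calS m(dq)\,e^{-iq\cdot x}B_H(z,q).
\]
It is real, because $\hat R(q,-q)=1$. Write $[\,\cdot\,]_\gamma$ for the H\"older seminorm in $z$. Each $B_H(\cdot,q)$ is a standard fractional Brownian motion, so Kolmogorov's criterion gives $\E\int|m|(dq)[B_H(\cdot,q)]_\gamma<\infty$ on $[0,L]$ for $\gamma<H$. Since $\calS$ is bounded, we have almost surely
\begin{equation}\label{regW}
W_H\in\CC^\gamma([0,L],\CC^n_b(\R^2))\qquad\text{for all }\gamma<H\text{ and }n\ge0 .
\end{equation}

\paragraph{Stochastic integral.} We use two classical facts. First, let $f$ and $g$ be $\gamma$-H\"older with $\gamma>1/2$, and take values in Banach spaces between which a continuous product is given. Then the Riemann sums for $\int f\,dg$ converge, and their limit, the Young integral, satisfies
\begin{equation}\label{young}
\Big\|\int_y^zf\,dg-f(y)\big(g(z)-g(y)\big)\Big\|\le C[f]_\gamma[g]_\gamma(z-y)^{2\gamma},
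\end{equation}
with seminorms taken on $[y,z]$; see \cite{Y} and \cite[Chapter 4]{FH}.

Second, for $\alpha\in(0,1/2)$ and a Banach space $E$, let $W^\alpha(0,L,E)$ consist of the continuous $f:[0,L]\to E$ such that
\[
\sup_{z\in[0,L]}\int_0^z\frac{\|f(z)-f(y)\|}{(z-y)^{1+\alpha}}\,dy<\infty .
\]
If $f\in W^\alpha(0,L,\mathbb C)$ and $g$ is $\gamma$-H\"older with $\gamma>1-\alpha$, then Z\"ahle's generalized Stieltjes integral is defined, and \cite[Section 4]{NR}
\begin{equation}\label{zahle}
\Big|\int_y^zf\,dg\Big|\le C[g]_\gamma\int_y^z\Big(\frac{|f(r)|}{(r-y)^\alpha}+\int_y^r\frac{|f(r)-f(r')|}{(r-r')^{1+\alpha}}\,dr'\Big)dr .
\end{equation}
It equals the Young integral when $f$ is H\"older of order greater than $1/2$ \cite[Theorem 4.2.1]{Z}.

\paragraph{Pathwise solutions.} We use the notion of solution of \cite{GP}.

\begin{defi}
Let $\alpha\in(1-H,1/2)$. A pathwise solution of \eqref{IS} is a process $\Psi_\omega$ with the prescribed initial value which, almost surely, belongs to $W^\alpha(0,L,H^n(\R^2))$ for every $n$ and satisfies
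\begin{equation}\label{ISint}
\Psi_\omega(z,x)=\Psi_\omega(0,x)+\frac i{2k}\int_0^z\Delta_x\Psi_\omega(y,x)\,dy+\frac{ik}2\int_0^z\Psi_\omega(y,x)\,dW_H(y,x)
\end{equation}
for all $(z,x)\in[0,L]\times\R^2$. The last integral is Z\"ahle's.
\end{defi}

\subsection{Main results}

The theorem of \cite{GP} concerns equation \eqref{wave} with a small artificial absorption $\alpha_\e$. We allow any choice such that, for some constant $C_0$,
\begin{equation}\label{abs}
\alpha_\e\ge e^{-C_0/\e}\qquad\text{and}\qquad\e^2\alpha_\e\to0 .
\end{equation}
Introduce the rescaled medium
\begin{equation}\label{Veps}
\theta_\e(z,q):=\e^{-\hh/2}\,\Theta\big(\BB(z/\e,q)\big)\one_{[0,L]}(z),\qquad
V_\e(z,x):=\int_\calS m(dq)\,e^{-iq\cdot x}\theta_\e(z,q).
\end{equation}
The absorbed field is $p(t,z,\e x)=\int_Ie^{-i\omega t/\e^2}u^\e_\omega(z,x)\,d\omega$, where $u^\e_\omega$ solves the Helmholtz equation
\begin{equation}\label{helm}
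\Big(\LL_\e+\frac{k^2}{\e^2}V_\e\Big)u^\e_\omega=\check f_0(\omega,x)\,\delta'(z-L_S),\qquad
\LL_\e:=\partial_z^2+\frac{\Delta_x}{\e^2}+\frac{k^2}{\e^4}+i\sgn(\omega)\alpha_\e .
\end{equation}
As $V_\e$ is real and bounded, the operator on the left is self-adjoint up to a nonzero imaginary constant. It is thus an isomorphism from $H^2(\R^3)$ to $L^2(\R^3)$ and, by duality, from $L^2(\R^3)$ to $H^{-2}(\R^3)$. Hence \eqref{helm} has a unique solution in $L^2(\R^3)$, and this solution is $H^2$ away from the plane $z=L_S$. The transmitted pulse is
\begin{equation}\label{pulse}
p^\e_L(t,x):=p\Big(\e^2t+\frac{L-L_S}{c_0},L,\e x\Big)=\int_Ie^{-i\omega t}e^{-ik(L-L_S)/\e^2}u^\e_\omega(L,x)\,d\omega .
\end{equation}
Let $\EE:=\CC_0(\R,L^2(\R^2))\cap L^2(\R\times\R^2)$, normed by the sum of the uniform norm and the $L^2$ norm.

\begin{thm}[Convergence result]\label{th1}
As $\e\to0$, the pulse $p^\e_L$ converges in law in $\EE$ to
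\[
p^0_L(t,x)=\int_Ie^{-i\omega t}\Psi_\omega(L,x)\,d\omega ,
\]
where $\Psi_\omega$ is the unique pathwise solution of \eqref{IS}.
\end{thm}

The well-posedness contained in this statement is proved along the way.

\begin{thm}[The limiting equation]\label{th2}
For every $\alpha\in(1-H,1/2)$, equation \eqref{IS} has a unique pathwise solution. It belongs to $\CC^\gamma([0,L],H^n(\R^2))$ for all $\gamma<H$ and $n\ge0$, and $\|\Psi_\omega(z)\|_{L^2}=\frac12\|\check f_0(\omega,\cdot)\|_{L^2}$. The exceptional null set does not depend on $\omega$.
\end{thm}

Theorem \ref{th1} is \cite[Theorem 2.1]{GP}, with two corrections to the printed statement and one implicit hypothesis made explicit.

\begin{enumerate}
\item The noise term is printed in \cite{GP} with the coefficient $ik$. The correct value is $ik/2$, in agreement with $k\e^{-2}(1+\e^2V_\e)^{1/2}=k\e^{-2}+kV_\e/2+\cdots$. The factor $1/2$ is present in the coupled-mode equations of \cite[Section 3]{GP} and is lost afterwards.

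\item In \cite{GP}, the field $p$ is first introduced for $t>0$ and extended evenly in time. The proof is then carried out on the Helmholtz equation, with outgoing conditions at every frequency. We take the latter as the definition. Equation \eqref{helm} is that of \cite{GP} for $\omega>0$, and the factor $\sgn(\omega)$ makes the wave outgoing for $\omega<0$. The even extension cannot be meant literally: half of the $L^2$ mass of $p^\e_L$ would then lie in $t<-(L-L_S)/(c_0\e^2)$, which excludes a nonzero limit in $L^2$.

\item The absorption is an auxiliary parameter, chosen in \cite{GP} to be $o(\e^2)$. A lower bound is needed there too, since the proof of \cite[Lemma 6.1]{GP} requires $\alpha_\e^{-3/4}$ to be small compared with $\sqrt{n_\e!}$, where $n_\e$ is of order $\e^{-1/2}$. Condition \eqref{abs} covers all such choices, and in particular every positive power of $\e$. The comparison between the absorbed and unabsorbed fields is a separate estimate in \cite{GP}. It is not part of the theorem, and we do not revisit it.
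\end{enumerate}

\section{Outline of the proof}\label{outline}

The measure $m$ is independent of $\BB$ and $B_H$, so we condition on it and treat it as deterministic until Section \ref{secend}. Constants $C$ do not depend on $\e$ or on $\omega\in I$, and we often omit $\omega$ from the notation.

\paragraph{Function spaces.} Write $\tilde a(\xi):=\int a(z)e^{-i\xi z}dz$. For $1\le r<\infty$, let $\FF_r$ be the space of tempered distributions on $\R$ with finite norm $\|a\|_{\FF_r}:=\|\tilde a\|_{L^r(d\xi/2\pi)}$. Thus $\FF_1$ is the Wiener algebra. Fourier inversion, Young's convolution inequality and H\"older's inequality give
\begin{equation}\label{basic}
\|a\|_{L^\infty}\le\|a\|_{\FF_1},\qquad
\|ab\|_{\FF_r}\le\|a\|_{\FF_r}\|b\|_{\FF_1},\qquad
\|g*a\|_{\FF_1}\le\|g\|_{\FF_{r'}}\|a\|_{\FF_r},
\end{equation}
where $1/r+1/r'=1$. The product $ab$ is defined by convolving the Fourier transforms. It extends the usual product, and its support lies in that of $a$. We fix
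\begin{equation}\label{param}
\nu>\max\Big(4,\frac2{1-\hh}\Big),\qquad\tau>\frac{2c_0C_0}{\omega_c},
\end{equation}
and define separable Banach spaces of media $\theta(z,q)$ and of waves $\psi(z,\kappa)$ by
\[
\NN:=L^1\big(\calS,|m|;\FF_\nu\big),\qquad X_r:=L^2\big(\R^2,e^{2\tau|\kappa|}d\kappa;\FF_r\big).
\]
Let $X$ be the closed subspace of $X_1$ whose elements are supported in $-L\le z\le3L$. By \eqref{basic} and dominated convergence, any $\psi\in X_1$ is a continuous function of $z$ with values in $L^2(e^{2\tau|\kappa|}d\kappa)$, and
\begin{equation}\label{trace}
\sup_z\big\|e^{\tau|\kappa|}\psi(z,\cdot)\big\|_{L^2}\le\|\psi\|_{X_1}.
\end{equation}

\paragraph{The medium.} We restrict $B_H$ and $W_H$ to $0\le z\le L$ and extend them continuously by constants. We then set $\theta_0:=\sigma_H\partial_zB_H$, a distribution supported in $[0,L]$. The next proposition is the only probabilistic step.

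\begin{prop}[Convergence of the medium]\label{pnoise}
Almost surely $\theta_0\in\NN$, and $\theta_\e$ converges in law to $\theta_0$ in $\NN$.
\end{prop}

\paragraph{The wave.} Call a measurable function $\theta(z,q)$ \emph{$\e$-admissible} if it is real, even in $q$, supported in $0\le z\le L$, and bounded by $\|\Theta\|_\infty/\e$. Every realization of the field $\theta_\e$ in \eqref{Veps} is $\e$-admissible for $\e<1$. Any $\e$-admissible function defines $V_\e$, $u^\e_\omega$ and $p^\e_L$ as before. Propositions \ref{pback} and \ref{peva} below are deterministic, and assume only that
\begin{equation}\label{det}
\e\to0\text{ along a sequence},\qquad\theta_\e\text{ is $\e$-admissible},\qquad\theta_\e\to\theta_0\text{ in }\NN,
\end{equation}
where the limit $\theta_0$ is arbitrary. Let
\[
\lambda_\e(\kappa):=\Big(1-\frac{\e^2|\kappa|^2}{k^2}+i\sgn(\omega)\frac{\e^4\alpha_\e}{k^2}\Big)^{1/2},\qquad\re\lambda_\e>0,
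\]
so that $\im(k\lambda_\e)>0$. Let $h\in L^2(\R^3)$ be supported in the slab. For $\im\beta>0$, the Green's function of $\partial_z^2+\beta^2$ is $e^{i\beta|z|}/(2i\beta)$. Hence the $L^2$ solution of $\LL_\e v+\e^{-2}k^2h=\check f_0\,\delta'(z-L_S)$ is given for $z>L_S$ by
\begin{equation}\label{green}
\hat v(z,\kappa)=\frac12e^{ik\lambda_\e(z-L_S)/\e^2}\hat f_0(\omega,\kappa)+\frac{ik}{2\lambda_\e}\int_0^Le^{ik\lambda_\e|z-y|/\e^2}\,\hat h(y,\kappa)\,dy .
\end{equation}
With $h=V_\e v$, this is the integral form of \eqref{helm}. We divide it by the carrier $e^{ik(z-L_S)/\e^2}$, separate $y<z$ from $y>z$, and discard for the moment the wavenumbers $|\kappa|>|k|/(2\e)$. This leads to the forward and backward kernels
\[
g^\pm_\e(z,\kappa):=\frac{ik}{2\lambda_\e(\kappa)}\,e^{ib^\pm_\e(\kappa)z}\,\one_{[0,L]}(\pm z)\,\one_{\{|\kappa|\le|k|/(2\e)\}},\qquad
b^\pm_\e:=\frac{k(\pm\lambda_\e-1)}{\e^2}.
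\]
For $\e=0$ there is only a forward kernel:
\[
g^+_0(z,\kappa):=\frac{ik}2\,e^{ib_0^+(\kappa)z}\,\one_{[0,L]}(z),\qquad b^+_0(\kappa):=-\frac{|\kappa|^2}{2k}.
\]
Let $G^\pm_\e$ be the convolution in $z$ with $g^\pm_\e$. Fix $\chi\in\CC_c^\infty(-L,3L)$ equal to $1$ on $[0,L]$, and set, for $\e\ge0$,
\begin{gather*}
M_\theta\psi(z,\kappa):=\int_\calS m(dq)\,\theta(z,q)\,\psi(z,\kappa-q),\qquad T^\pm_\e:=G^\pm_\e M_{\theta_\e},\\
\phi_\e(z,\kappa):=\frac12\chi(z)\,e^{ib^+_\e(\kappa)(z-L_S)}\hat f_0(\omega,\kappa).
\end{gather*}
The truncated Helmholtz equation and its expected limit are then
\begin{equation}\label{trunc}
(1-T^+_\e-T^-_\e)\psi_\e=\phi_\e\qquad\text{and}\qquad(1-T_0^+)\psi_0=\phi_0 .
\end{equation}

\begin{prop}[No backscattering in the limit]\label{pback}
Assume \eqref{det}. For $\e$ below a threshold independent of $\omega\in I$, both equations in \eqref{trunc} have a unique solution in $X$, and $\|\psi_\e\|_X\le C$. Moreover, $\psi_\e\to\psi_0$ in $X$ for every $\omega\in I$.
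\end{prop}

The discarded wavenumbers, which include all the evanescent modes, play no role.

\begin{prop}[Removal of the truncation]\label{peva}
Assume \eqref{det}. Then
\[
\sup_{\omega\in I}\big\|e^{-ik(L-L_S)/\e^2}\hat u^\e_\omega(L,\cdot)-\psi_\e(L,\cdot)\big\|_{L^2}\to0 .
\]
\end{prop}

It remains to recognize $\psi_0$ when the medium is the fractional noise.

\begin{prop}[Identification of the limit]\label{plimit}
Fix a realization for which \eqref{regW} holds with $W_H$ real, and $\theta_0=\sigma_H\partial_zB_H$ belongs to $\NN$. For $\omega\in I$, define $\Psi_\omega$ on $[0,L]$ by $\hat\Psi_\omega=\psi_0$. Then, for every $\alpha\in(1-H,1/2)$, $\Psi_\omega$ is the only solution of \eqref{ISint} in $\bigcap_nW^\alpha(0,L,H^n)$ with the initial value given in \eqref{IS}. It belongs to $\CC^\gamma([0,L],H^n)$ for all $\gamma<H$ and $n\ge0$, and its $L^2$ norm is constant.
\end{prop}

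\section{Basic estimates}\label{est}

In this section $\e\ge0$, with only the sign $+$ when $\e=0$.

\begin{lem}\label{lbound}
For $\theta\in\NN$, we have $\|M_\theta\|_{X_1\to X_\nu}\le e^{\tau r_\calS}\|\theta\|_\NN$. For $\mu\ge0$, the kernel $g^\pm_{\e,\mu}:=e^{\mp\mu z}g^\pm_\e$ satisfies
\begin{equation}\label{symbol}
|\tilde g^\pm_{\e,\mu}(\xi,\kappa)|\le\frac C{1+\mu+|\xi-\re b^\pm_\e(\kappa)|},
\end{equation}
and the convolution $G^\pm_{\e,\mu}$ with this kernel satisfies $\|G^\pm_{\e,\mu}\|_{X_\nu\to X_1}\le C(1+\mu)^{-1/\nu}$.
\end{lem}

\begin{proof}
By \eqref{basic},
\[
\|M_\theta\psi(\cdot,\kappa)\|_{\FF_\nu}\le\int_\calS|m|(dq)\,\|\theta(\cdot,q)\|_{\FF_\nu}\|\psi(\cdot,\kappa-q)\|_{\FF_1}.
\]
The first claim follows from $e^{\tau|\kappa|}\le e^{\tau r_\calS}e^{\tau|\kappa-q|}$ and Minkowski's inequality. Next, we have
\begin{equation}\label{relam}
\re\lambda_\e\ge\big(\re(\lambda_\e^2)\big)^{1/2}\ge\sqrt3/2\qquad\text{for }|\kappa|\le|k|/(2\e).
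\end{equation}
Hence $|\tilde g^\pm_{\e,\mu}|\le C|\int_0^Le^{-\zeta z}dz|$, where $\zeta:=\mu\pm i(\xi-b^\pm_\e)$. Since $\pm\im b^\pm_\e\ge0$, we have $\re\zeta\ge\mu$. The integral is therefore at most $\min(L,2/|\zeta|)$, which gives \eqref{symbol}. The $L^{\nu'}(d\xi)$ norm of the right side of \eqref{symbol} is $C(1+\mu)^{-1/\nu}$ for every $\kappa$, so the last claim follows from \eqref{basic}.
\end{proof}

\begin{lem}\label{linv}
Let $\theta\in\NN$ be supported in $0\le z\le2L$, with $\|\theta\|_\NN\le R$. Then $1-G^\pm_\e M_\theta$ is invertible on $X$. The norm of the inverse is bounded by a constant $K(R)$ independent of $\e$ and $\omega$.
\end{lem}

\begin{proof}
The kernels are supported in $|z|\le L$, so $G^\pm_\e M_\theta$ maps $X$ into $X$. We use Bielecki's exponential weight, as for an ordinary Volterra equation. On $X$, multiplication by $e^{\pm\mu z}$ coincides with multiplication by a function in $\CC_c^\infty(\R)$, and is thus bounded by \eqref{basic}. We have
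\[
1-G^\pm_\e M_\theta=e^{\pm\mu z}\big(1-G^\pm_{\e,\mu}M_\theta\big)e^{\mp\mu z}.
\]
By Lemma \ref{lbound}, $\|G^\pm_{\e,\mu}M_\theta\|\le CR(1+\mu)^{-1/\nu}\le1/2$ for some $\mu=\mu(R)$. The middle factor then has an inverse of norm at most $2$.
\end{proof}

\section{Proof of Proposition \ref{pnoise}}\label{secnoise}

Let $\rho_\e(w):=\e^{-\hh}r_\hh(w/\e)$ and $\rho_0(w):=c_\hh|w|^{-\hh}$. Then $|\rho_\e(w)|\le C|w|^{-\hh}$, and $\rho_\e(w)\to\rho_0(w)$ for $w\ne0$. Let $\ell:=\nu/(\nu-2)$ be the exponent conjugate to $\nu/2$. By \eqref{param}, $\ell<2$ and $\ell\hh<1$. Dominated convergence gives
\begin{equation}\label{rho}
\rho_\e\to\rho_0\qquad\text{in }L^\ell(-L,L).
\end{equation}
For a bounded real function $a$ supported in $[0,L]$, set $A_a(w):=\int a(z+w)a(z)\,dz$. Then
\begin{equation}\label{var}
\iint e^{-i\xi(z-z')}a(z)a(z')\rho_\e(z-z')\,dz\,dz'=\widetilde{\rho_\e A_a}(\xi).
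\end{equation}
We combine this identity with the Hausdorff-Young inequality $\|\tilde F\|_{L^{\nu/2}}\le C\|F\|_{L^\ell}$. We also use the bound $\E|Y|^\nu\le C(\E|Y|^2)^{\nu/2}$, valid when $Y$ has centered Gaussian real and imaginary parts.

Write $\Theta(u)=\Theta_1u+\Gamma(u)$, and accordingly $\theta_\e=Z_\e+R_\e$. It suffices to show that $\E\|R_\e\|_\NN\to0$ and that $Z_\e\to\theta_0$ in law.

\paragraph{The nonlinear part.} The function $\Gamma'$ is bounded and continuous, and $\E\Gamma(N)=\E\Gamma'(N)=0$. The law of $R_\e(\cdot,q)$ does not depend on $q$, so we fix $q$ and prove that $\E\|R_\e(\cdot,q)\|_{\FF_\nu}^\nu\to0$.

Let $U(z):=\BB(z/\e,q)$, let $U^*$ be an independent copy of $U$, and put $U_\varphi:=U\sin\varphi+U^*\cos\varphi$. Then
\[
\Gamma(U)-\Gamma(U^*)=\int_0^{\pi/2}\Gamma'(U_\varphi)\,\partial_\varphi U_\varphi\,d\varphi,
\]
and $(U_\varphi,\partial_\varphi U_\varphi)$ has the law of $(U,U^*)$ for each $\varphi$. We apply Jensen's inequality twice, first to subtract the centered term $\Gamma(U^*)$ and then in $\varphi$. With $a_\e:=\Gamma'(U)\one_{[0,L]}$, this gives
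\[
\E|\tilde R_\e(\xi,q)|^\nu\le\Big(\frac\pi2\Big)^\nu\,\E\Big|\e^{-\hh/2}\int_0^Le^{-i\xi z}a_\e(z)U^*(z)\,dz\Big|^\nu .
\]
Given $U$, the variable on the right is centered Gaussian, with variance \eqref{var} for $a=a_\e$. Integrating in $\xi$, we find
\begin{equation}\label{rem}
\E\|R_\e(\cdot,q)\|_{\FF_\nu}^\nu\le C\,\E\|\rho_\e A_{a_\e}\|_{L^\ell}^{\nu/2}\le C\int_{-L}^L|w|^{-\ell\hh}\,\E|A_{a_\e}(w)|^\ell\,dw .
\end{equation}
The second inequality holds because $\nu/2\ge\ell$ and $|A_{a_\e}|\le L\|\Gamma'\|_\infty^2$, so that $\|\rho_\e A_{a_\e}\|_{L^\ell}\le C$. Now
\[
\E A_{a_\e}(w)^2=\iint\E\big[a_\e(z)\,a_\e(z+w)\,a_\e(z')\,a_\e(z'+w)\big]\,dz\,dz'.
\]
For $w\ne0$ and almost every $(z,z')$, the four points are distinct. Since $r_\hh$ vanishes at infinity, the values of $U$ at distinct points converge in law to independent standard normal variables. As $\E\Gamma'(N)=0$, the integrand tends to zero. Hence $\E A_{a_\e}(w)^2\to0$, and \eqref{rem} tends to zero by dominated convergence.

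\paragraph{The linear part.} Put $Z_0:=\theta_0$. For $\e\ge0$, let $Q_\e$ be the nonnegative operator on $L^2(0,L)$ with kernel $\rho_\e(z-z')$. Each $Z_\e$ is centered Gaussian, and for smooth real $a,a'$,
\[
\E\big[\langle Z_\e(\cdot,q),a\rangle\langle Z_\e(\cdot,q'),a'\rangle\big]=\Theta_1^2\,\hat R(q,q')\,\langle Q_\e a,a'\rangle .
\]
For $\e=0$, this follows from the definition of $\sigma_H$, since the mixed derivative of the covariance of fractional Brownian motion is $H(2H-1)|z-z'|^{-\hh}$. By \eqref{rho}, $Q_\e\to Q_0$ in operator norm, and hence so do the square roots.

This provides a coupling. Let $\mathcal W(a,q)$ be a centered Gaussian field on $L^2((0,L),\R)\times\calS$ with covariance $\langle a,a'\rangle\hat R(q,q')$, extended to complex $a$ by linearity. With $e_\xi(z):=e^{-i\xi z}$, define
\[
Y_\e(\xi,q):=\Theta_1\,\mathcal W\big(Q_\e^{1/2}e_\xi,q\big),\qquad\e\ge0 .
\]
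These fields are continuous in mean square, and we take measurable versions. The field $Y_\e$ has the same law as $\tilde Z_\e$, because their real and imaginary parts have the same covariances.

The variance $s_\e(\xi):=\E|Y_\e(\xi,q)|^2$ is $\Theta_1^2$ times \eqref{var} with $a=\one_{[0,L]}$. By \eqref{rho} and the Hausdorff-Young inequality, $s_\e\to s_0$ in $L^{\nu/2}(\R)$. In particular $\E\|\theta_0\|_\NN<\infty$. Finally,
\[
d_\e(\xi):=\E|Y_\e(\xi,q)-Y_0(\xi,q)|^2=\Theta_1^2\,\big\|(Q_\e^{1/2}-Q_0^{1/2})e_\xi\big\|_{L^2(0,L)}^2
\]
tends to zero uniformly in $\xi$. It is also bounded by $2(s_\e+s_0)$, which converges in $L^{\nu/2}$. Therefore $d_\e\to0$ in $L^{\nu/2}$, and
\[
\E\int_\calS|m|(dq)\,\|Y_\e(\cdot,q)-Y_0(\cdot,q)\|_{L^\nu}\le C\|d_\e\|_{L^{\nu/2}}^{1/2}\to0 .
\]
Thus $Z_\e\to\theta_0$ in law in $\NN$. \qed

\section{Proof of Proposition \ref{pback}}\label{secback}

\paragraph{Stability.} By Lemma \ref{linv}, the operators $1-T^\pm_\e$ and $1-T^+_0$ have inverses on $X$ bounded by a common constant $K$. We factor
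\begin{equation}\label{factor}
1-T^+_\e-T^-_\e=(1-T^-_\e)(1-T^+_\e)-T^-_\e T^+_\e ,
\end{equation}
and claim that $\|T^-_\e T^+_\e\|\to0$ uniformly in $\omega$. It is enough to show this for the operator $G^-_\e M_{\theta_\e}G^+_\e$ from $X_\nu$ to $X_1$, whose three factors are bounded by Lemma \ref{lbound}.

We truncate each factor in the variable $\xi$. Restricting $\tilde g^\pm_\e$ to $|\xi-\re b^\pm_\e(\kappa)|\le1/\e$ changes $G^\pm_\e$ by at most $C\e^{1/\nu}$ in norm, by \eqref{symbol} and \eqref{basic}. Restricting $\tilde\theta_\e$ to $|\xi|\le1/\e$ changes $M_{\theta_\e}$ by at most
\[
C\|\theta_\e-\theta_0\|_\NN+C\int_\calS|m|(dq)\,\|\tilde\theta_0(\cdot,q)\|_{L^\nu(|\xi|>1/\e)},
\]
which tends to zero. On the other hand, for all retained wavenumbers $\kappa$ and $\kappa'$, \eqref{relam} gives
\[
|\re b^+_\e(\kappa')-\re b^-_\e(\kappa)|=\frac{|k|}{\e^2}\re\big(\lambda_\e(\kappa')+\lambda_\e(\kappa)\big)\ge\frac{|k|}{\e^2}.
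\]
For small $\e$ this gap exceeds $3/\e$, and the product of the three truncated operators is then zero. The claim follows.

Once $\|T^-_\e T^+_\e\|\le1/(2K^2)$, identity \eqref{factor} shows that $1-T^+_\e-T^-_\e$ has an inverse of norm at most $2K^2$.

\paragraph{Consistency.} By \eqref{abs},
\[
b^+_\e(\kappa)=\frac{-|\kappa|^2+i\sgn(\omega)\e^2\alpha_\e}{k(1+\lambda_\e(\kappa))}\longrightarrow b_0^+(\kappa),
\]
uniformly for $\omega\in I$ and bounded $\kappa$. Since $\chi$ is smooth and $\hat f_0$ is bounded with compact support, $\phi_\e\to\phi_0$ in $X$ and $\|\phi_\e\|_X\le C$. Hence $\|\psi_\e\|_X\le C$.

Now fix $\omega$, and let $h:=M_{\theta_0}\psi_0\in X_\nu$. Subtracting the equations in \eqref{trunc} gives
\[
(1-T^+_\e-T^-_\e)(\psi_\e-\psi_0)=(\phi_\e-\phi_0)+(G^+_\e+G^-_\e)M_{\theta_\e-\theta_0}\psi_0+(G^+_\e-G^+_0)h+G^-_\e h .
\]
The first term on the right tends to zero in $X_1$, and so does the second by Lemma \ref{lbound}. For the last two, fix $\kappa$. We have $\tilde g^+_\e\to\tilde g^+_0$ pointwise, hence in $L^{\nu'}(d\xi)$ by \eqref{symbol} and dominated convergence. The function $\tilde g^-_\e$ is bounded in $L^{\nu'}(d\xi)$, and tends to zero locally uniformly because $|\re b^-_\e|\to\infty$. Consequently
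\[
\int\big(|\tilde g^+_\e-\tilde g^+_0|+|\tilde g^-_\e|\big)\,|\tilde h|\,d\xi\to0\qquad\text{for almost every }\kappa .
\]
This integral is at most $C\|h(\cdot,\kappa)\|_{\FF_\nu}$. By dominated convergence in $\kappa$, the last two terms tend to zero in $X_1$. Stability then gives $\psi_\e\to\psi_0$. \qed

\section{Proof of Proposition \ref{peva}}\label{seceva}

We show that $\psi_\e$ solves the full Helmholtz equation up to an exponentially small error. Define $h$ by $\hat h:=e^{ik(z-L_S)/\e^2}M_{\theta_\e}\psi_\e$. It is supported in the slab. Admissibility, \eqref{trace} and Proposition \ref{pback} give
\[
\sup_z\big\|e^{\tau|\kappa|}\hat h(z,\cdot)\big\|_{L^2}\le C/\e .
\]
Split $h=h_<+h_>$ according to whether $|\kappa|\le|k|/(2\e)$ or not. Let $v$ be the $L^2$ solution of
\[
\LL_\e v+\e^{-2}k^2h_<=\check f_0\,\delta'(z-L_S).
\]
Comparing \eqref{green} with \eqref{trunc}, we see that $\hat v=e^{ik(z-L_S)/\e^2}\psi_\e$ for $0\le z\le L$. In particular $V_\e v=h$. The difference $w:=v-u^\e_\omega$ therefore satisfies
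\[
\Big(\LL_\e+\frac{k^2}{\e^2}V_\e\Big)w=F:=\frac{k^2}{\e^2}h_>,\qquad\|F\|\le C\e^{-3}e^{-\tau|k|/(2\e)},
\]
where $\|\cdot\|$ is the norm of $L^2(\R^3)$. It follows that $w\in H^2(\R^3)$.

Multiply the equation by $\overline w$ and integrate. The imaginary part gives $\|w\|\le\|F\|/\alpha_\e$. The real part then gives
\[
\|\partial_zw\|^2\le C\e^{-4}\|w\|^2+\|F\|\|w\|\le C\e^{-4}\alpha_\e^{-2}\|F\|^2 .
\]
Using \eqref{abs}, we conclude that
\[
\|w(L,\cdot)\|_{L^2(\R^2)}\le\big(2\|w\|\|\partial_zw\|\big)^{1/2}\le\frac{C\|F\|}{\e\alpha_\e}\le\frac C{\e^4}\exp\Big(\frac1\e\Big(C_0-\frac{\tau\omega_c}{2c_0}\Big)\Big).
\]
The right side tends to zero by the choice of $\tau$ in \eqref{param}. \qed

\section{Proof of Proposition \ref{plimit}}\label{seclimit}

\paragraph{Existence.} Note that $\psi_0$ is well defined by Lemma \ref{linv}. Let $\eta_\delta$ be a smooth probability density supported in $[0,\delta]$, with $\delta\le L$. Set $\theta^\delta:=\eta_\delta*\theta_0$ and $W^\delta:=\eta_\delta*W_H$. Then $\theta^\delta$ is supported in $[0,2L]$, and $\theta^\delta\to\theta_0$ in $\NN$ as $\delta\to0$. Let $\psi^\delta:=(1-G_0^+M_{\theta^\delta})^{-1}\phi_0$. By Lemmas \ref{lbound} and \ref{linv},
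\begin{equation}\label{cont}
\psi^\delta-\psi_0=(1-G_0^+M_{\theta^\delta})^{-1}G_0^+M_{\theta^\delta-\theta_0}\psi_0\longrightarrow0\qquad\text{in }X .
\end{equation}
Define $\Psi^\delta$ by $\hat\Psi^\delta=\psi^\delta$. By \eqref{trace}, $\Psi^\delta\to\Psi_\omega$ in $\CC^0([0,L],H^n)$ for every $n$.

On $[0,L]$, the equation for $\psi^\delta$ is Duhamel's formula for
\[
\partial_z\Psi^\delta=\frac i{2k}\Delta_x\Psi^\delta+\frac{ik}2\Psi^\delta\,\partial_zW^\delta,
\]
with the initial value given in \eqref{IS}. Thus $\Psi^\delta\in\CC^1([0,L],H^n)$ for every $n$, and $\Psi^\delta$ satisfies \eqref{ISint} with $W^\delta$ in place of $W_H$.

Fix $\gamma\in(1/2,H)$ and $n$. We have $[W^\delta]_\gamma\le[W_H]_\gamma$ in $\CC^n_b$, and $\Psi^\delta$ is bounded in $\CC^0([0,L],H^{n+2})$. The equation and \eqref{young} show that, on any interval $J\subset[0,L]$, the H\"older seminorm of $\Psi^\delta$ in $H^n$ satisfies
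\[
[\Psi^\delta]_{\gamma,J}\le C+C|J|^\gamma[\Psi^\delta]_{\gamma,J},
\]
with $C$ independent of $\delta$. Covering $[0,L]$ by intervals with $C|J|^\gamma\le1/2$, we find that $\Psi^\delta$ is bounded in $\CC^\gamma([0,L],H^n)$.

By interpolation, $\Psi^\delta\to\Psi_\omega$ and $W^\delta\to W_H$ in every H\"older norm of order less than $H$. Estimate \eqref{young} allows us to pass to the limit, and \eqref{ISint} holds in $H^n$ with a Young integral. Since $H^2\subset\CC^0_b$, it holds at every $x$, where the Young and Z\"ahle integrals agree. Lastly, $\CC^\gamma\subset W^\alpha$ because $\gamma>\alpha$.

\paragraph{Conservation and uniqueness.} Let $\Psi\in\bigcap_nW^\alpha(0,L,H^n)$ solve \eqref{ISint} with any initial value. We apply \eqref{zahle} at fixed $x$, and then in $L^2(dx)$ by Minkowski's inequality. With \eqref{regW}, this shows that $\Psi$ is $(1-\alpha)$-H\"older in $z$, both at each $x$ and with values in $L^2$. Since $1/2<1-\alpha<H$, the stochastic integral is an $L^2$-valued Young integral. By \eqref{young}, we have in $L^2$, uniformly as $z-y\to0$,
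\[
\Psi(z)-\Psi(y)=\frac i{2k}(z-y)\Delta_x\Psi(y)+\frac{ik}2\big(W_H(z)-W_H(y)\big)\Psi(y)+o(z-y).
\]
The operator $\Delta_x$ is symmetric and $W_H$ is real, so $\re\langle\Psi(z)-\Psi(y),\Psi(y)\rangle=o(z-y)$. We also have $\|\Psi(z)-\Psi(y)\|_{L^2}^2=O(|z-y|^{2-2\alpha})=o(z-y)$. Hence $\|\Psi(z)\|_{L^2}^2$ has zero derivative and is constant. Applied to the difference of two solutions, this gives uniqueness. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{secend}

By \eqref{regW} and Proposition \ref{pnoise}, the hypotheses of Proposition \ref{plimit} hold almost surely, and they do not involve $\omega$. This proves Theorem \ref{th2}.

We turn to Theorem \ref{th1}. Let $\NN_L$ be the closed subspace of $\NN$ whose elements are supported in $0\le z\le L$. For an $\e$-admissible $\theta$, let $\Phi_\e(\theta)$ be the pulse \eqref{pulse} produced by the medium $\theta$. For $\theta_0\in\NN_L$, let
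\[
\Phi_0(\theta_0)(t,x):=\int_I\int_{\R^2}e^{-i(\omega t+\kappa\cdot x)}\psi_0(L,\kappa)\,d\kappa\,d\omega .
\]
The map $a\mapsto\int_Ie^{-i\omega t}a(\omega)\,d\omega$ is bounded from $L^2(I,L^2(\R^2))$ to $\EE$, by the Cauchy-Schwarz inequality, the Riemann-Lebesgue lemma and Plancherel's theorem. The resolvent identity used in \eqref{cont} then shows that $\Phi_0:\NN_L\to\EE$ is continuous. Propositions \ref{pback} and \ref{peva}, with \eqref{trace} and dominated convergence in $\omega$, show that
\begin{equation}\label{cc}
\Phi_\e(\theta_\e)\to\Phi_0(\theta_0)\quad\text{in }\EE\qquad\text{whenever \eqref{det} holds.}
\end{equation}

The extended continuous mapping theorem \cite[Theorem 1.11.1]{VW} reads as follows. Let $\Phi_n$ be maps from subsets $D_n$ of a separable metric space $D$ to a metric space, and let $\Phi$ be defined on $D$. Suppose that $\Phi_n(x_n)\to\Phi(x)$ whenever $x_n\in D_n$ and $x_n\to x$, also along subsequences. If random elements $\xi_n\in D_n$ converge in law to $\xi$, then $\Phi_n(\xi_n)$ converges in law to $\Phi(\xi)$.

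By \eqref{cc} and Proposition \ref{pnoise}, this applies along any sequence $\e_n\to0$. Thus, given $m$, the pulse $p^\e_L=\Phi_\e(\theta_\e)$ converges in law in $\EE$ to $\Phi_0(\sigma_H\partial_zB_H)$. By Proposition \ref{plimit}, this limit is $p^0_L$. For every bounded continuous $F:\EE\to\R$, we therefore have
\[
\E\big[F(p^\e_L)\,\big|\,m\big]\to\E\big[F(p^0_L)\,\big|\,m\big]\qquad\text{almost surely}.
\]
Taking expectations proves Theorem \ref{th1}. \qed

\end{document}
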